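\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\ao}{\alpha_0}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\title{A short proof of the continuity of the four-point function
of massive $\varphi_4^4$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopper showed that, with the mass renormalized on shell, the four-point
function of massive $\varphi_4^4$-theory in Minkowski space is continuous
in the external momenta at every order of perturbation theory. We give a
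short and self-contained proof. The Green functions are written as Fourier
transforms of measures, and the flow equations serve to bound the total
variation of these measures. One elementary oscillatory integral does the
rest. The same induction removes the ultraviolet cutoff, and we obtain
local H\"older continuity of every exponent $\eta<1/2$.
\end{abstract}

\section{Introduction}

The location of the singularities of Feynman amplitudes has been studied
since Landau [Lan]. Their strength is harder to control, especially after
renormalization. The classical renormalization theorems [Hep], [Zim],
[Spe], [EG] produce the Minkowski space amplitudes as distributions.
Below the thresholds these distributions are regular functions, which
suffices to normalize the two-point function on the mass shell; see [KKS]
for a proof by flow equations. The coupling constant, however, is measured
in a scattering process, at or above threshold. To define it one must know
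that the four-point function has a value there.

This was settled by Kopper [Ko], who proved that the four-point function of
massive $\varphi_4^4$-theory is continuous on all of $\R^{12}$ if the mass
is renormalized on shell. We know of no other proof. His argument starts
from the ultraviolet integral representation of [KKS]. A second induction
follows the rational functions of the Schwinger parameters which occur in
it, together with their leading, subleading and remainder terms at large
parameters. The parameter domain is then split, scale by scale, according
to the size of the phase. The terms proportional to powers of the $i\vep$
regulator are dealt with separately, by distribution theory.

Here we prove the same theorem without these steps, and without assuming
any renormalization theorem. There are two ingredients. First, we write
the Green functions as polynomials times superpositions of Gaussians, and
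we record only the size of the support and the total variation of the
superposing measure. Power counting for these two quantities works in the
same way at all scales, so a single induction covers the ultraviolet and
the infrared. It leaves the four-point function logarithmically divergent
at large flow parameter $\al$. Second, we average the infrared cutoff. The
differentiated line in the flow equation then carries an integral over its
own Schwinger parameter, on which the rest of the graph does not depend.
This one integral gains a factor $\al^{-1/2}$, uniformly in the momenta,
and the theorem follows. We also get H\"older continuity of every exponent
$\eta<1/2$. In [Ko] the range $\eta<1/3$ is indicated as accessible, and
$1/2$ is suggested as the optimal value.

Several ideas are borrowed. The inductive method is Polchinski's [Pol], see
[M\"u] for a review, and its combination with parametric representations
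comes from [KKS]. From [Ko] we take the expansion of each self-energy
insertion about the mass shell, the cancellation of the factor $p^2-m^2$
against an adjacent propagator, and the observation that the phase depends
on the last Schwinger parameter through a function of the form $x+q/x$.
The total variation norm on Fourier transforms of measures is a familiar
tool for Fresnel integrals [AH], and our oscillatory estimate is a case of
van der Corput's lemma [St, Ch.~VIII].

Section 2 contains the flow equations and the statement of the theorem.
The integral representation is established in section 3, and continuity in
section 4.

\section{The Flow Equations}

We use the $\vep$-prescription and the ultraviolet cutoff of [Ko]. Let
$m>0$ and $0\le\vep\le1$. For four-vectors $p=(p_0,\underline p)$,
$q=(q_0,\underline q)$ put
\[
(p\cdot q)_\vep=p_0q_0-(1-i\vep)\,\underline p\cdot\underline q\ ,\qquad
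m_\vep^2=(1-i\vep)\,m^2\ .
\]
For $\vec p=(p_1,\dots,p_N)$ the matrix $S(\vec p)$ with entries
$(p_i\cdot p_j)_\vep$ lies in the convex set
\[
\cH_N=\{S\ \mbox{complex symmetric}\ N\times N\ :\ \im S\ge0\}\ .
\]
Inequalities between real symmetric matrices are meant in the sense of
quadratic forms. A function of $S$ is read as a function of the momenta
through $S=S(\vec p)$. For $N=1$ we write $s$ instead of $S$. Set
\begin{equation}\label{sharp}
C^{\ao,\beta}(s)=\int_{\ao}^{\beta}d\gamma\ e^{i\gamma(s-m_\vep^2)}\ .
\end{equation}
For $\vep>0$, $C^{0,\infty}=i/(s-m_\vep^2)$ is Zimmermann's form of the
Feynman propagator [Zim]. The regularized theory, with $\ao,\vep>0$, has
the propagator $C^{\ao,\infty}$ and the four-leg and two-leg vertices
\begin{equation}\label{bare}
ig+\sum_{l\ge1}\hbar^l\,c^0_l\ ,\qquad
\sum_{l\ge1}\hbar^l\,(a^0_l+b^0_l\,s)\ .
\end{equation}
All factors of $i$ are included in the vertices. Momentum integrals are
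Gaussian integrals at fixed Schwinger parameters. They are understood as
\[
\int_k f=\lim_{\delta\downarrow0}\int\frac{d^4k}{(2\pi)^4}\
e^{-\delta|k|^2}f(k)\ .
\]

We choose the unit of mass so that the intermediate renormalization scale,
called $\xi$ in [Ko], equals $1$, and we take $\ao\le1$. We are free to
choose how the propagator is switched on. For $\al\ge\ao$ and
$\frac12\le t\le\frac32$ let
\[
\beta=\al\quad(\al\le1)\ ,\qquad \beta=1+t(\al-1)\quad(\al\ge1)\ ,
\]
so that $\al/2\le\beta\le3\al/2$. The flowing propagator and its
$\al$-derivative are
\begin{equation}\label{flowprop}
C^\al=\int_{1/2}^{3/2}dt\ C^{\ao,\beta}\ ,\qquad
\dot C^\al=\int_{1/2}^{3/2}dt\ t\ e^{i\beta(s-m_\vep^2)}\ .
\end{equation}
For $\al\le1$ this is the sharp cutoff $C^{\ao,\al}$. For $\al\ge1$ the
cutoff is averaged over an interval of length $\al-1$.

Let $\Ga^\al_{n,l}(p_1,\dots,p_{n-1})$, $n\ge2$, be the sum of the
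one-particle irreducible (1PI) graphs of order $\hbar^l$ with $n$ legs,
propagator $C^\al$ and vertices (\ref{bare}). It vanishes for odd $n$, and
$\Ga^\al_{n,0}=ig\,\delta_{n,4}$. At $\al=\ao$ only the vertices
(\ref{bare}) remain. For $\ao,\vep>0$ and $\al\to\infty$ each graph tends
to the same graph with propagator $C^{\ao,\infty}$. This follows by
dominated convergence, since the parametric integrand is a polynomially
bounded function times $\exp(-\vep m^2\sum\gamma)$.

Differentiating a 1PI graph with respect to $\al$ marks one line. When that
line is cut, every bridge of the remaining graph separates its two ends, so
what remains is a chain of 1PI graphs. This gives the standard flow
equations (cf.\ [KKS, section 3], [M\"u]): for $l\ge1$,
\begin{equation}\label{fe}
\pa_\al\Ga^\al_{n,l}(\vec p)=\frac12\int_k\dot C^\al(k)\
\hat\Ga^\al_{n+2,l-1}(\vec p,k)\ ,
\end{equation}
\begin{equation}\label{chain}
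\hat\Ga^\al_{n+2,l-1}=\sum_{c\ge1}\ \sum\
\Ga^\al_{n_1+2,l_1}\,C^\al\,\Ga^\al_{n_2+2,l_2}\cdots
C^\al\,\Ga^\al_{n_c+2,l_c}\ .
\end{equation}
The inner sum runs over $l_1+\dots+l_c=l-1$ and over the ways to distribute
the $n$ external legs among the $c$ factors, the $j$-th one receiving
$n_j\ge0$ legs. The momentum $k$ enters at one end of the chain and leaves
at the other. The sums are finite because $\Ga_{2,0}=0$. Only orders below
$l$ occur on the right, so the values at $\al=\ao$ determine the solution.

As formal series in $\hbar$, the connected amputated two- and four-point
functions are
\begin{equation}\label{conn}
\cL^\al_2=\frac{\Ga^\al_2}{1-C^\al\Ga^\al_2}\ ,\qquad
\cL^\al_4=\Ga^\al_4\ \prod_{j=1}^4\frac1{1-(C^\al\Ga^\al_2)(p_j)}\ .
\end{equation}

It remains to fix the counterterms. Let $\rho=1$ (the intermediate scale) or
$\rho=\infty$ (physical conditions), and let $\vec p^{\,r}\in\R^{12}$ be
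arbitrary, for instance on shell and above threshold. We require, for
$l\ge1$,
\begin{equation}\label{ren}
\Ga^\infty_{2,l}(m^2)=0\ ,\qquad \pa_s\Ga^\rho_{2,l}(m^2)=b_l\ ,\qquad
\Ga^\rho_{4,l}(\vec p^{\,r})=c_l\ .
\end{equation}
Here $b_l,c_l$ are arbitrary constants, or more generally continuous
functions of $(\ao,\vep)\in[0,1]^2$. For $\rho=1$ the last two conditions
may instead be imposed on $\cL$, as is done in [Ko].

\medskip\noindent{\bf Theorem}:
{\it For $\ao,\vep\in(0,1]$ these conditions determine the counterterms
uniquely, and the following holds at every order $l$.\\[.1cm]
a) $\Ga^\infty_{4,l}$ and $\Ga^\infty_{2,l}$ extend to continuous functions
of the momenta and of $(\ao,\vep)$ on $\R^{12}\times[0,1]^2$ and
$\R^4\times[0,1]^2$. They are polynomially bounded in the momenta,
uniformly in $(\ao,\vep)$. In particular the limits $\ao\to0$, $\vep\to0$
exist in any order, locally uniformly and as tempered distributions, and
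they are continuous functions.\\[.1cm]
b) They depend on the momenta only through the $(p_i\cdot p_j)_\vep$, and so
are Lorentz invariant at $\vep=0$. In these variables they are locally
H\"older continuous of every exponent $\eta<1/2$, uniformly in
$(\ao,\vep)$.\\[.1cm]
c) For $\vep\to0$, $\cL^\infty_{4,l}$ and $\cL^\infty_{2,l}$ converge as
tempered distributions to functions of the momenta and of $\ao\in[0,1]$
with the continuity, boundedness and invariance properties stated in a)
and b).}

\section{Integral representations and power counting}

From now on the parameters range over
\[
\ao,\vep\in[0,1]\ ,\qquad \ao\le\al<\infty\ ,\qquad \al>0\ .
\]
The values $\ao=0$ and $\vep=0$ are included, and the dependence on
$\ao,\vep$ is not displayed. The letter $K$ denotes constants which are
independent of these three parameters and of $S$. We write
\[
f\lesssim h\quad\mbox{for}\quad f\le K(1+|\log\al|)^K\,h\ ,
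\qquad\qquad \tau=\min(\al,1)\ .
\]

\noindent{\bf Definition}:
{\it A family of functions $F^\al(S)$ on $\cH_N$ belongs to $\cF_d$ if it is
a finite sum of terms
\begin{equation}\label{rep}
M(S)\int e^{i\tr AS}\ \mu^\al(dA)\ .
\end{equation}
Here $M$ is a fixed monomial in the entries of $S$, of degree $r\ge0$, and
$\mu^\al$ is a complex measure on the real symmetric matrices $A$ with
$0\le A\le K\al$. It depends weakly continuously on $(\ao,\vep,\al)$, and its
total variation satisfies}
\begin{equation}\label{norm}
\|\mu^\al\|\lesssim\al^d\,\tau^{\,r}\ .
\end{equation}

Such an $F$ is entire in $S$. It is jointly continuous in $S$ and the
parameters, and so are its $S$-derivatives. Since $|e^{i\tr AS}|\le1$ on
$\cH_N$, we have $|F^\al(S)|\lesssim\al^d(1+|S|)^K$ there. A function
independent of $S$ is represented by a multiple of the Dirac measure at
$A=0$.

Weak continuity means that $\int f\,d\mu^\al$ is continuous in the
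parameters for each continuous $f$. Supports and total variations being
locally bounded, it is preserved by products of measures, by multiplication
with jointly continuous functions, by images under jointly continuous maps,
and by integration over a parameter under an integrable bound. We use no
other operations, so only supports and (\ref{norm}) have to be checked
below.

\medskip\noindent{\bf Proposition}:
{\it Let $u_l,z_l$, $l\ge1$, be continuous functions of
$(\ao,\vep)\in[0,1]^2$. There are families $\Ga_{n,l}$ with the following
properties.\\[.1cm]
i) $\Ga_{n,l}\in\cF_{n/2-2}$ for $n\ge4$, and
\begin{equation}\label{split}
\Ga^\al_{2,l}(s)=a^\al_l+(s-m^2)\,Z^\al_l(s)\ ,\qquad
a_l\in\cF_{-1}\ ,\quad Z_l\in\cF_0\ ,
\end{equation}
with $a_l$ independent of $s$. The chains (\ref{chain}) satisfy
$\hat\Ga_{n+2,l}\in\cF_{n/2-1}$.\\[.1cm]
ii) For $\ao,\vep>0$ they are the 1PI functions of section 2, with
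counterterms such that $\Ga^\infty_{2,l}(m^2)=0$, and
$\Ga^\al_{4,l}(0)=u_l$, $Z^\al_l(0)=z_l$ at $\al=1$.}

\medskip
The proof uses five rules, one for each operation needed to solve
(\ref{fe}).

\medskip\noindent{\bf Lemma 1}:\\
{\it i) $\cF_d\cdot\cF_{d'}\subset\cF_{d+d'}$. Linear substitutions of
momenta, $S\mapsto LSL^T$ with a fixed real matrix $L$, preserve
$\cF_d$.\\[.1cm]
ii) $C^\al\in\cF_1$ and $(s-m^2)\,C^\al\in\cF_0$.\\[.1cm]
iii) If $N=1$ and $G\in\cF_d$, then
$\Delta G(s):=\dfrac{G(s)-G(m^2)}{s-m^2}$ is in $\cF_{d+1}$.\\[.1cm]
iv) If $F\in\cF_d$ is a function on $\cH_{N+1}$, then
$\int_k\dot C^\al(k)\,F^\al(S(\vec p,k))=G^\al(S(\vec p))$ with
$G\in\cF_{d-2}$.\\[.1cm]
v) If $G\in\cF_{d-1}$ and $d>0$, then
$\int_{\ao}^\al d\al'\,G^{\al'}\in\cF_d$. If $G\in\cF_{-1}$, then
\begin{equation}\label{R}
(RG)^\al(S):=\int_{\ao}^{\tau}\!d\al'\,\bigl[G^{\al'}(S)-G^{\al'}(0)\bigr]
-\int_\tau^1\!d\al'\,G^{\al'}(0)+\int_1^{\max(\al,1)}\!d\al'\,G^{\al'}(S)
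\end{equation}
is in $\cF_0$. It satisfies $\pa_\al RG=G$, vanishes at $\al=1$, $S=0$, and
for $\ao>0$ is independent of $S$ at $\al=\ao$.}

\medskip\noindent{\it Proof}:
i) In a product the measures are convolved. The degrees $r$ and the bounds
on the supports add, and the bounds (\ref{norm}) multiply. A substitution
replaces $A$ by $L^TAL\ge0$, and $M$ by a homogeneous polynomial of the same
degree.

ii) Formula (\ref{sharp}) has the form (\ref{rep}) with $r=0$ and a density
of modulus $e^{-\vep m^2\gamma}\le1$ on $[\ao,\beta]$. Hence
$C^\al\in\cF_1$. Moreover
\[
(s-m^2)\,C^{\ao,\beta}=i\,e^{i\ao(s-m_\vep^2)}-i\,e^{i\beta(s-m_\vep^2)}
-i\vep m^2\,C^{\ao,\beta}\ .
\]
Each of the three terms has total variation at most $1$, the last because
$\vep m^2\int_0^\beta e^{-\vep m^2\gamma}d\gamma\le1$. Now average over $t$.

iii) With $s_y=(1-y)m^2+ys$ we have $\Delta G(s)=\int_0^1dy\,G'(s_y)$. So
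$s^re^{iAs}$ is replaced by
\[
\int_0^1dy\ \bigl(r\,s_y^{\,r-1}+iA\,s_y^{\,r}\bigr)\
e^{i(1-y)Am^2}\ e^{iyAs}\ .
\]
The new exponent $yA$ lies in $[0,K\al]$. The first summand is a polynomial
in $s$ of degree at most $r-1$, with total variations
$\lesssim\al^d\tau^r\le\al^{d+1}\tau^{r-1}$. The second has degree at most
$r$, with total variations $\lesssim\al^{d+1}\tau^r$. Since $\tau\le1$, these
bounds also suffice for the monomials of lower degree.

iv) Take one term (\ref{rep}) of $F$. Separate the row and column of $k$:
\[
A=\begin{pmatrix}B&v\\ v^T&w\end{pmatrix}\ ,\qquad x=\beta+w\ ,\qquad
A'=B-\frac{v\,v^T}{x}\ .
\]
Then $\al/2\le x\le K\al$. Also $0\le A'\le B\le K\al$, because $A'$ is the
Schur complement of $x$ in the nonnegative matrix obtained from $A$ by
adding $\beta$ to $w$. Completing the square gives
\begin{equation}\label{gauss}
\int_k e^{i\beta(k\cdot k)_\vep+i\tr AS(\vec p,k)}
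=\kappa_\vep\ x^{-2}\ e^{i\tr A'S(\vec p)}\ ,\qquad
\kappa_\vep=\frac{-i}{(4\pi)^2(1-i\vep)^{3/2}}\ .
\end{equation}
The limit $\delta\downarrow0$ is locally uniform in $(A,\beta)$ for $x>0$,
together with all $A$-derivatives, so it commutes with the integrals over
$\mu^\al$ and $t$.

The monomial $M$ is produced by applying $r$ derivatives with respect to
entries of $A$ to (\ref{gauss}). Count an entry of $A$ with degree $1$ and
$1/x$ with degree $-1$. A derivative acting on the prefactor lowers its
degree by one. A derivative acting on the exponential brings down a linear
form in $S$ with coefficients of degree zero. Therefore $G$ is a finite
linear combination of terms
\begin{equation}\label{loop}
\kappa_\vep\,M'(S)\int\mu^\al(dA)\ P(A)\int_{1/2}^{3/2}dt\ t\ x^{-\nu}\
e^{i\tr A'S-i\beta m_\vep^2}\ ,
\end{equation}
where $M'$ is a monomial of degree $r'\le r$, $P$ is a monomial in the
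entries of $A$, $\nu\ge2$, and $\deg P-\nu=r'-r-2$. We take (\ref{loop}) as
the definition of $G$ on all of $\cH_N$. Passing to the image measure under
$(A,t)\mapsto A'$ puts it in the form (\ref{rep}), with total variation
\[
\lesssim\ \al^d\,\tau^r\,\al^{r'-r-2}\ \le\ \al^{d-2}\,\tau^{r'}\ .
\]

v) The first claim follows by integrating (\ref{norm}). For the second,
consider $G^{\al'}(S)-G^{\al'}(0)$ with $\al'\le1$. The terms of $G$ with
$r\ge1$ are unchanged. In those with $r=0$ we use
\[
e^{i\tr AS}-1=i\tr(AS)\int_0^1dy\ e^{iy\tr AS}\ ,\qquad |A_{ij}|\le K\al'\ .
\]
The difference is thus a sum of terms with $r\ge1$ and total variation at
most $K\al'^{\,r-1}(1+|\log\al'|)^K$. This is integrable at $\al'=0$, and its
integral up to $\tau$ is $\lesssim\tau^r$. The second integral in (\ref{R})
is independent of $S$ and is $\lesssim1$. The third occurs only when
$\tau=1$, and its total variations are $\lesssim1$. The remaining statements
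can be read off from (\ref{R}). \qed

\noindent{\it Proof of the Proposition}:
We use induction on $l$, starting from $\Ga_{n,0}=ig\,\delta_{n,4}$. Suppose
the $\Ga_{n,l'}$ have been constructed for all $n$ and all $l'<l$.

Each chain in (\ref{chain}) has a factor with $n_j\ge2$. Single out one such
factor; it lies in $\cF_{n_j/2-1}$. Pair every other factor
$\Ga_{n_i+2,l_i}$ with the adjacent propagator on the side facing the chosen
factor. This uses each propagator exactly once. Each pair lies in
$\cF_{n_i/2}$. For $n_i\ge2$ this follows from rules i) and ii). For $n_i=0$
the two members of the pair carry the same momentum, and the same rules give
\[
C\,\Ga_{2,l_i}=a_{l_i}\,C+Z_{l_i}\cdot(s-m^2)\,C\ \in\ \cF_0\ .
\]
Since $\sum n_i=n$, we obtain $\hat\Ga_{n+2,l-1}\in\cF_{n/2-1}$. By rule iv)
the right hand side of (\ref{fe}) is a family $G_{n,l}\in\cF_{n/2-3}$. Define
\begin{equation}\label{sol}
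\begin{gathered}
\Ga^\al_{n,l}=\int_{\ao}^\al d\al'\ G^{\al'}_{n,l}\quad(n\ge6)\ ,\qquad\quad
\Ga_{4,l}=u_l+R\,G_{4,l}\ ,\\
a^\al_l=-\int_\al^\infty d\al'\ G^{\al'}_{2,l}(m^2)\ ,\qquad\quad
Z_l=z_l+R\,\Delta G_{2,l}\ ,
\end{gathered}
\end{equation}
and define $\Ga_{2,l}$ by (\ref{split}). The bound
$|G^\al_{2,l}(m^2)|\lesssim\al^{-2}$ gives $a_l\in\cF_{-1}$. Rules iii) and
v) give the other claims of i).

These functions solve (\ref{fe}). For $\ao>0$ their values at $\al=\ao$ are
zero if $n\ge6$, constant if $n=4$, and affine in $s$ if $n=2$. These values
define the counterterms of order $l$ in (\ref{bare}). By uniqueness of the
solution, the functions are the corresponding 1PI functions. Finally
$\Ga^\al_{2,l}(m^2)=a^\al_l\to0$ for $\al\to\infty$, and the conditions at
$\al=1$ hold by rule v). \qed

\section{Continuity}

The Proposition gives $|\pa_\al\Ga^\al_{4,l}|\lesssim\al^{-1}(1+|S|)^K$,
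which just fails to be integrable at infinity. We improve this by using the
oscillation of the $t$-integral in (\ref{loop}).

\medskip\noindent{\bf Lemma 2}:
{\it Let $F\in\cF_d$ and let $G$ be its loop integral (\ref{loop}). For
$\al\ge2$, $S\in\cH_N$, and any derivative $\pa^j$ of order $j\le2$ in the
entries of $S$,}
\begin{equation}\label{gain}
|\pa^jG^\al(S)|\ \lesssim\ \al^{\,d+j-5/2}\ (1+|S|)^K\ .
\end{equation}

\noindent{\it Proof}:
Let $\phi(x)=m^2x+q/x$ with $q\in\R$. We first show that, whatever the value
of $q$,
\begin{equation}\label{vdc}
\Bigl|\int_{x_1}^{x_2}dx\ e^{-i\phi(x)}\Bigr|\ \le\ \frac{8\sqrt X}{m}
\qquad\mbox{for}\quad 0<x_1\le x_2\le X\ .
\end{equation}
The derivative $\phi'=m^2-q/x^2$ is monotone. With
$x_0=\sqrt{\max(q,0)}/m$ it satisfies $|\phi'(x)|\ge m^2|x-x_0|/X$ on
$(0,X]$. The points with $|x-x_0|\le\sqrt X/m$ contribute at most
$2\sqrt X/m$. The other points form at most two intervals, on which
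$|\phi'|\ge m/\sqrt X$. On each of them write
$e^{-i\phi}=(i/\phi')\,\pa_xe^{-i\phi}$ and integrate by parts. The two
boundary terms and the variation of $1/\phi'$ are each at most $\sqrt X/m$.
This proves (\ref{vdc}).

An $S$-derivative of (\ref{loop}) acts on $M'$ or brings down an entry of
$A'=B-vv^T/x$. Hence $\pa^jG$ is again a linear combination of terms
(\ref{loop}), now with $\deg P-\nu\le j-2$. Fix $A$ and $S$, and use
$x=w+1+t(\al-1)$ as integration variable in place of $t$. Up to a constant
phase, the $t$-integral equals
\[
\frac1{\al-1}\int dx\ e^{-i\phi(x)}\ h(x)\ ,\qquad
h=t\ x^{-\nu}\,e^{-\psi}\ ,
\]
over an interval contained in $[\al/2,K\al]$, where
\[
q=v^T(\re S)\,v\ ,\qquad \psi=\vep m^2\beta+\tr(A'\im S)\ .
\]
Because $A'\ge0$ and $\im S\ge0$, the function $\psi$ is nonnegative. It is
nondecreasing in $x$, because $\beta$ and $A'$ are. So $h$ is a product of
three monotone functions, bounded by $3/2$, $(\al/2)^{-\nu}$ and $1$. Its
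supremum and its total variation are therefore at most $K\al^{-\nu}$.
Integrating by parts and applying (\ref{vdc}) with $X=K\al$, we bound the
$t$-integral by $K\al^{-\nu-1/2}$, uniformly in $A$ and $S$. Together with
$|P(A)|\le K\al^{\deg P}$ and $\|\mu^\al\|\lesssim\al^d$ this gives
(\ref{gain}). \qed

\noindent{\it Proof of the Theorem}:
At first let $u_l,z_l$ be arbitrary. Let $\Phi$ be either $\Ga_{4,l}$ or
$Z_l$, and let $H=\pa_\al\Phi$. In the first case $H=G_{4,l}$, and Lemma 2
applies with $d=1$. In the second case
$H(s)=\int_0^1dy\,G'_{2,l}(s_y)$, and Lemma 2 applies to $G_{2,l}$ with
$d=0$. In both cases, for $\al\ge2$,
\begin{equation}\label{H}
|H^\al(S)|\lesssim\al^{-3/2}(1+|S|)^K\ ,\qquad
|\pa H^\al(S)|\lesssim\al^{-1/2}(1+|S|)^K\ .
\end{equation}
By the first bound,
\[
\Phi^\infty(S)=\Phi^{\al=2}(S)+\int_2^\infty d\al\ H^\al(S)
\]
converges uniformly for bounded $S\in\cH_N$ and $(\ao,\vep)\in[0,1]^2$. So
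$\Phi^\infty$ is jointly continuous in $(S,\ao,\vep)$ and polynomially
bounded in $S$. Since $\cH_N$ is convex, the two bounds (\ref{H}) also give,
for $S,S'$ in a bounded subset of $\cH_N$ and $0\le\eta\le1$,
\[
|H^\al(S)-H^\al(S')|\ \lesssim\
\min\bigl(\al^{-3/2},\ \al^{-1/2}|S-S'|\bigr)\ \le\
\al^{\eta-3/2}\,|S-S'|^\eta\ .
\]
This is integrable over $\al\ge2$ if $\eta<1/2$. The term $\Phi^{\al=2}$ is
locally Lipschitz, uniformly in $(\ao,\vep)$. As
$\Ga^\infty_{2,l}=(s-m^2)Z_l^\infty$, we have proved a) and b) for any choice
of $u_l,z_l$.

Next we choose $u_l,z_l$ so that (\ref{ren}) holds. The mass condition holds
already. By (\ref{sol}),
\[
\pa_s\Ga^\rho_{2,l}(m^2)=Z^\rho_l(m^2)=z_l+\dots\ ,\qquad
\Ga^\rho_{4,l}(\vec p^{\,r})=u_l+\dots\ ,
\]
where the omitted terms depend only on lower orders and, as just shown, are
continuous on $[0,1]^2$. So (\ref{ren}) is solved order by order, with
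continuous $z_l$ and $u_l$. If the conditions at $\rho=1$ are imposed on
$\cL$, then (\ref{conn}) only adds further continuous terms, which are known
if we fix $z_l$ before $u_l$. The counterterms are unique because those of
order $l$ enter $\Ga_{2,l}$ and $\Ga_{4,l}$ only through the additive terms
$a^0_l+b^0_ls$ and $c^0_l$.

For c) we insert into (\ref{conn}), for $\vep>0$,
\[
C^{\ao,\infty}\,\Ga_2^\infty(s)=i\,e^{i\ao(s-m_\vep^2)}\
\frac{s-m^2}{s-m^2+i\vep m^2}\ Z^\infty(s)\ ,\qquad
Z=\sum_{l\ge1}\hbar^lZ_l\ .
\]
The fraction has modulus at most $1$ on $\cH_1$. For $s=(p\cdot p)_\vep$ and
$\vep\to0$ it tends to $1$, except on the null set $p^2=m^2$. By dominated
convergence, each order of (\ref{conn}) tends as a tempered distribution to
the same expression with $C\Ga_2$ replaced by
$ie^{i\ao(p^2-m^2)}Z^\infty(p^2)$. This is a polynomial in functions which
have the required properties. \qed

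We add two remarks. The functions called $\Ga^{\xi,\infty}$ in [Ko] are
irreducible only with respect to the infrared lines. They are obtained from
(\ref{conn}) at $\al=\infty$ on replacing the propagator displayed there by
the entire function $C^{\ao,1}$. Hence they too satisfy a) and b), and the
mass condition imposed on them in [Ko] is equivalent to ours.

Finally, no exponent $\eta>1/2$ is possible when $g\ne0$. At
$\ao=\vep=0$ the one-loop graph in the channel $\sigma=(p_1+p_2)^2$ is, up
to an additive constant, a multiple of
$\int_0^1dy\,\log(m^2-y(1-y)\sigma-i0)$. The imaginary part of this integral
vanishes for $\sigma\le4m^2$ and equals $-\pi\sqrt{1-4m^2/\sigma}$ above
threshold. Our bounds contain logarithms and do not decide the endpoint
$\eta=1/2$.

\bigskip\noindent{\bf References}:

\begin{itemize}
\item[{[AH]}] S. Albeverio and R. H{\o}egh-Krohn, Mathematical Theory of
Feynman Path Integrals, Lecture Notes in Mathematics 523, Springer (1976).

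\item[{[EG]}] H. Epstein and V. Glaser, The role of locality in perturbation
theory, Ann. Inst. H. Poincar\'e {\bf A19}, 211--295 (1973).

\item[{[Hep]}] K. Hepp, Proof of the Bogoliubov-Parasiuk theorem on
renormalization, Commun. Math. Phys. {\bf 2}, 301--326 (1966).

\item[{[KKS]}] G. Keller, Ch. Kopper and C. Schophaus, Perturbative
renormalization with flow equations in Minkowski space, Helv. Phys. Acta
{\bf 70}, 247--274 (1997), arXiv:hep-th/9605137.

\item[{[Ko]}] Ch. Kopper, Continuity of the four-point function of massive
$\varphi_4^4$-theory above threshold, Rev. Math. Phys. {\bf 19}, 725--747
(2007), arXiv:math-ph/0701071.

\item[{[Lan]}] L.D. Landau, On analytic properties of vertex parts in quantum
field theory, Nucl. Phys. {\bf 13}, 181--192 (1959).

\item[{[M\"u]}] V.F. M\"uller, Perturbative renormalization by flow equations,
Rev. Math. Phys. {\bf 15}, 491--558 (2003), arXiv:hep-th/0208211.

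\item[{[Pol]}] J. Polchinski, Renormalization and effective Lagrangians,
Nucl. Phys. {\bf B231}, 269--295 (1984).

\item[{[Spe]}] E. Speer, Generalized Feynman Amplitudes, Annals of
Mathematics Studies 62, Princeton University Press (1969).

\item[{[St]}] E.M. Stein, Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals, Princeton University Press (1993).

\item[{[Zim]}] W. Zimmermann, The power counting theorem for Minkowski
metric, Commun. Math. Phys. {\bf 11}, 1--8 (1968); Convergence of
Bogoliubov's method of renormalization in momentum space, ibid. {\bf 15},
208--234 (1969).
\end{itemize}

\end{document}
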